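\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\QZ}{\mathbb{Q}/\mathbb{Z}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hf}{Hf}

\begin{document}

\begin{frontmatter}

\title{Homotopy classification of $(q-1)$-connected Poincar\'e complexes of dimension $2q+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $q\geq 3$ we classify the oriented homotopy types of $(q-1)$-connected Poincar\'e complexes of dimension $2q+1$ in terms of the homotopy groups of spheres. No condition is imposed on the homology. The main step is to construct, for $q\neq 3,7$, a complex on which every automorphism of the primary invariants is realized by a homotopy equivalence. The total spaces of $S^{2k-1}$-fibrations over $S^{2k}$, which Zhu and Pan listed for $2\leq k\leq 6$, are a special case. For these we obtain one criterion valid for all $k\geq 2$, and a closed formula for the number of homotopy types when $k\neq 2,4$.
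\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

Zhu and Pan \cite{ZP2} determined the homotopy types of the total spaces of $S^{2k-1}$-fibrations over $S^{2k}$ for $2\leq k\leq 6$. This continued work of James and Whitehead \cite{JW}, James \cite{J61}, Sasao \cite{Sasao74}, and Crowley and Escher \cite{CE}. For $k\neq 2,4$ their lists rest on a criterion in terms of stable attaching maps \cite[Theorem 1.6]{ZP1}. Put $q=2k-1$ and define the Moore space $P(n)$ by the cofibration
\[
S^q\xrightarrow{\ n\ }S^q\xrightarrow{\ i\ }P(n)\xrightarrow{\ p\ }S^{q+1}.
\]
A total space with Euler number $n\geq2$ is a $(q-1)$-connected Poincar\'e complex $P(n)\cup_f e^{2q+1}$ of a special kind: $q$ is odd, $H_q$ is cyclic, $pf=0$, and the linking form is $\pm1/n$. Here we remove all four restrictions, together with the bound on the dimension.

The $(q-1)$-connected Poincar\'e complexes of dimension $2q$ were classified by Whitehead and Wall \cite{Wall62}. In dimension $2q+1$ the case $q=2$ is due to St\"ocker \cite{Stocker}. Beben and Wu \cite{BW} record the general case as an open problem, and solve a version of it after looping. For smooth manifolds there is Wall's classification up to connected sum with homotopy spheres when $q\neq3,7$ \cite{Wall67}. Manifolds of dimensions $7$ and $15$, including their homotopy types, were treated by Crowley \cite{Crowley}. Our statements are modelled on those of Wall and Crowley, but no manifolds occur in the proofs.

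We first fix notation. Throughout, $q\geq3$, $\iota$ is the identity of $S^q$, $w=[\iota,\iota]$, and $\eta$ is a suspension of the Hopf map $S^3\to S^2$. We identify the stable stem $\pi^s_{q-1}$ with $\pi_{2q}(S^{q+1})$. Thus for $a\in\pi^s_{q-1}$ the composite $\eta a$ lies in the unstable group $\pi_{2q}(S^q)$. Let $h:\pi^s_j\to\Z_2$ be the mod $2$ Hopf invariant, which is zero for $j\neq1,3,7$. Let $h':\pi_{2q}(S^q)\to\pi_{2q}(S^{2q-1})=\Z_2$ be the Hilton--Hopf invariant.

If $q$ is odd and $q\neq3,7$, then $w$ has order $2$. In this case we fix a homomorphism $\chi:\pi_{2q-1}(S^q)\to\QZ$ with $\chi(w)=\frac12$, and define
\[
\kappa:\pi^s_{q-1}\to\QZ,\qquad \kappa(\Sigma a)=2\chi(a).
\]
One can arrange $\kappa=0$ exactly when $w$ is not divisible by $2$. This holds, for instance, if $q+1$ is not a power of $2$ \cite{Gilmore}.

A \emph{linking system} $\hh$ consists of a finitely generated abelian group $H$ with torsion subgroup $T$, a nonsingular $(-1)^{q+1}$-symmetric bilinear form $b:T\times T\to\QZ$, and a homomorphism $\alpha:H\to\pi^s_{q-1}$, with the following additions.
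\begin{itemize}
\item If $q$ is even, we require $b(x,x)=\frac12h(\alpha(x))$ for $x\in T$.
\item If $q$ is odd and $q\neq3,7$, the system includes a function $\phi:T\to\QZ$ with
\[
\phi(x+y)=\phi(x)+\phi(y)+b(x,y),\qquad \phi(x)-\phi(-x)=\kappa(\alpha(x)).
\]
\end{itemize}

\medskip
\textbf{Orientations.} An oriented $(q-1)$-connected Poincar\'e complex of dimension $2q+1$ will simply be called a \emph{Poincar\'e complex}. Up to oriented homotopy equivalence it has the form $X_f=K\cup_fe^{2q+1}$, where the cells of $K$ have dimensions $0,q,q+1$ and the top cell gives the orientation. The opposite orientation is $X_{-f}$. The linking system of $X_f$ has $H=H_q(X_f)$, $b$ is the linking form, and $\alpha(x)$ is the composite of $f$ with the map $K\to S^{q+1}$ Poincar\'e dual to $x$. The signs and the function $\phi$ are specified in Section \ref{sec:compute}.

\medskip
Let $H^\vee=\Hom(H,\QZ)$. For $u\in H^\vee$ define $\bar u\in T$ by $u|_T=b(\bar u,-)$. When $q=3,7$, a \emph{refinement} of $b$ is a function $\psi:H^\vee\to\QZ$ such that, for some $z\in H$,
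\[
\psi(u+v)=\psi(u)+\psi(v)+b(\bar u,\bar v),\qquad \psi(u)-\psi(-u)=u(z).
\]
The group $H$ acts on refinements by $(\psi+x)(u)=\psi(u)+u(x)$. Put
\[
n_\alpha=\begin{cases}12,&q=3,\ \alpha=0,\\ 6,&q=3,\ \alpha\neq0,\\ 120,&q=7.\end{cases}
\]

\begin{theorem}\label{thm:37}
Let $q=3$ or $7$. A Poincar\'e complex $X$ determines a refinement $\psi(X)$ of its linking form modulo $n_\alpha H$, with the following properties.
\begin{enumerate}[(I)]
\item An isomorphism $H_q(X)\to H_q(X')$ is induced by an orientation preserving homotopy equivalence if and only if it preserves $b$, $\alpha$ and the class of $\psi$.
\item Every linking system, together with any class of refinements, is realized.
\end{enumerate}
\end{theorem}

For the other dimensions we need one more group. Let $J(H)$ be the abelian group generated by symbols $x\circ\gamma$ and $\{x,y\}$, where $x,y\in H$ and $\gamma\in\pi_{2q}(S^q)$. The relations say that $x\circ\gamma$ is additive in $\gamma$, that $\{x,y\}$ is symmetric, bilinear and killed by $2$, and that
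\[
\{x,x\}=x\circ w\eta,\qquad (x+y)\circ\gamma=x\circ\gamma+y\circ\gamma+h'(\gamma)\{x,y\}.
\]
This is a quadratic tensor product in the sense of Baues \cite{BauesQ}. Define
\[
B(H,\alpha)=J(H)\big/\big\langle\,\{x,y\}+x\circ\eta\alpha(y)\ :\ x,y\in H\,\big\rangle .
\]

\begin{theorem}\label{thm:main}
Let $q\geq4$ and $q\neq7$. There is an invariant $\beta(X)\in B(H,\alpha)$ of Poincar\'e complexes with the following properties.
\begin{enumerate}[(I)]
\item An isomorphism $H_q(X)\to H_q(X')$ is induced by an orientation preserving homotopy equivalence if and only if it is an isomorphism of linking systems that carries $\beta(X)$ to $\beta(X')$.
\item Every linking system, together with any element of $B(H,\alpha)$, is realized.
\item If $\alpha=0$ and $q$ is odd, then $B(H,0)=H\otimes\pi^s_q$ and $\beta(X_f)$ is the stable class of $f$. If $\alpha=0$ and $q$ is even, then $B(H,0)=H\otimes\pi_{2q+1}(S^{q+1})$ and $\beta(X_f)=\Sigma f$.
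\end{enumerate}
In particular, oriented homotopy types correspond bijectively to isomorphism classes of pairs $(\hh,\beta)$.
\end{theorem}

\begin{corollary}\label{cor:odd}
If $q$ is odd and $q\neq3,7$, then the group in which $\beta$ lies is the quotient of $H\otimes\pi^s_q$ by the elements $x\otimes\eta\alpha(y)+y\otimes\eta\alpha(x)$ and, when $q\equiv3\pmod4$, also by the elements $x\otimes\eta\alpha(x)$.
\end{corollary}

\begin{remark}\mbox{}
\begin{enumerate}[(I)]
\item The invariant $\beta$ is the difference between $X$ and a model constructed in Section \ref{sec:general}. When $\alpha\neq0$ the model involves choices, which are made once for each isomorphism class of linking systems.
\item The stable criterion of \cite{ZP1} does not extend to $\alpha\neq0$, even for complexes with three cells. Take $q=9$, $H=\Z_2$ and $\alpha(1)=\varepsilon\in\pi^s_8$, in the notation of \cite{Toda}. The attaching maps $f$ and $f+iw\eta$ have the same suspension and the same linking system. Their invariants $\beta$ differ by $\eta\varepsilon\neq0$ in $B(H,\alpha)=\pi_9^s$.
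\end{enumerate}
\end{remark}

Now let $E$ be the total space of an oriented $S^{2k-1}$-fibration over $S^{2k}$, oriented by base and fibre. The Thom space is $S^{2k}\cup_\mu e^{4k}$, and we write $\sigma(E)\in\pi^s_{2k-1}$ for the stable class of $\mu$. As in \cite{ZP2}, $G^n_k$ counts the homotopy types of total spaces with Euler number $n$.

\begin{corollary}\label{cor:fib}
Let $k\geq2$, $n\geq2$ and $\epsilon=\pm1$.
\begin{enumerate}[(I)]
\item Two total spaces $E,E'$ with Euler number $n$ are homotopy equivalent by a map of degree $\epsilon$ if and only if there are $t\in\Z$ and $\gamma\in\pi^s_{2k-1}$ with
\[
\sigma(E')=t\sigma(E)+n\gamma,\qquad t^2\equiv\epsilon+n\,h(\gamma)\pmod{2n}.
\]
\item Let $k\neq2,4$ and let $n$ be even. For a prime $l$, let $Q_l$ be the $l$-primary part of $\pi^s_{2k-1}/n\pi^s_{2k-1}$. Then
\[
G^n_k=\prod_{l\mid n}\frac{|Q_l|+|Q_l/2Q_l|}{2}.
\]
\end{enumerate}
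\end{corollary}

Part (I) puts the criteria of \cite{J61,ZP1} for $k\neq2,4$ and those of \cite{CE,ZP2} for $k=2,4$ into one form. Part (II) extends the counts of \cite{ZP2} for $k=3,5,6$, and can also be derived from \cite{ZP1}.

In Section \ref{sec:compute} we compute $\pi_{2q}(K)$ as a functor of $K$, and in Section \ref{sec:susp} we study its suspension. Section \ref{sec:action} determines how the homotopy equivalences of $K$ act on attaching maps. Theorems \ref{thm:37} and \ref{thm:main} are proved in Sections \ref{sec:37} and \ref{sec:general}, and Corollary \ref{cor:fib} in Section \ref{sec:fib}.

\section{Computation of $\pi_{2q}(K)$}
\label{sec:compute}

A \emph{spine} is a finite CW complex $K$ with one vertex whose other cells have dimension $q$ or $q+1$. Up to homotopy it is a wedge of copies of $S^q$, $S^{q+1}$ and spaces $P(n)$. Since $q\geq3$, homotopy classes of maps between spines are stable, so they form an additive category. We write
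\[
F(K)=\pi_{2q}(K),\qquad H=H_q(K)=\pi_q(K),\qquad H^{q+1}(K)=[K,S^{q+1}].
\]
The Bockstein $\delta:H^\vee=H^q(K;\QZ)\to H^{q+1}(K)$ has the torsion subgroup as its image. Its kernel is the divisible group of characters vanishing on $T$. On $P(n)$ let $u_0$ be the character with $u_0(i)=1/n$. We choose the sign of $\delta$ so that $\delta u_0=p$.

The next lemma is the standard computation of maps between Moore spaces \cite[Chapter 1]{Baues}, applied to each pair of wedge summands.

\begin{lemma}\label{lem:maps}
Let $K,K'$ be spines.
\begin{enumerate}[(i)]
\item Homomorphisms $g_*:H_q(K)\to H_q(K')$ and $g^*:H^{q+1}(K')\to H^{q+1}(K)$ are induced by a map $g$ if and only if $g^*\delta u=\delta(ug_*)$ for all $u$.
\item Two maps induce the same pair $(g_*,g^*)$ if and only if they differ by a sum of composites $x\eta c$ with $x\in H_q(K')$ and $c\in H^{q+1}(K)$.
\item The map $i\eta p:P(n)\to P(n')$ is nonzero when $n,n'$ are even. It is twice the identity when $n=n'=2$.
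\end{enumerate}
\end{lemma}

Maps as in (ii) will be called \emph{homologous}. If $K'$ is a wedge of spaces $P(n)$, then $g_*$ is arbitrary and determines $g^*$. If $K$ is such a wedge, then $g^*$ is arbitrary and determines $g_*$.

Homotopy excision identifies $\pi_{2q+1}(K\times K',K\vee K')$ with the stable group $\pi_{2q+1}(K\wedge K')$, because $2q+1\leq3q-2$. Hence there is a natural splitting
\begin{equation}\label{eq:wedge}
F(K\vee K')=F(K)\oplus F(K')\oplus\pi_{2q+1}(K\wedge K').
\end{equation}
The group $H_{2q+2}(K\wedge K')=H_{q+1}(K)\otimes H_{q+1}(K')$ consists of spherical classes. So J.~H.~C.~Whitehead's exact sequence gives
\begin{equation}\label{eq:smash}
0\to H\otimes H'\otimes\Z_2\to\pi_{2q+1}(K\wedge K')\to H_{2q+1}(K\wedge K')\to0,
\end{equation}
where $H'=H_q(K')$. In \eqref{eq:wedge} the element $x\otimes y$ corresponds to $[x,y]\eta$.

For $f\in F(K)$, compose $f$ with the comultiplication $K\to K\vee K$, and let $\Delta_f\in\pi_{2q+1}(K\wedge K)$ be the third component of the result. Its Hurewicz image is, up to a fixed sign, the reduced diagonal of the top class of $X_f=K\cup_fe^{2q+1}$. Define
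\begin{align*}
a_f&:H^{q+1}(K)\to\pi^s_{q-1}, & a_f(c)&=cf,\\
D_f&:H^{q+1}(K)\to H=\pi_{2q+1}(K\wedge S^{q+1}), & D_f(c)&=\pm(1\wedge c)\Delta_f,\\
b_f&:H^\vee\times H^\vee\to\QZ, & b_f(u,v)&=u(D_f\delta v).
\end{align*}
The sign depends only on $q$ and is fixed in Lemma \ref{lem:moore}. These invariants are additive in $f$ and natural in $K$. Up to sign, $D_f$ is the cap product with the top class. Therefore $b_f$ is $(-1)^{q+1}$-symmetric, and $X_f$ is a Poincar\'e complex exactly when $D_f$ is an isomorphism. In that case $\Delta_f$ is a Spanier--Whitehead duality.

Let $W:\pi_{2q+1}(K'\wedge K')\to F(K')$ be induced by \eqref{eq:wedge} and the folding map. Its image suspends to zero. For $g,g':K\to K'$ the definitions give
\begin{equation}\label{eq:sum}
(g+g')f=gf+g'f+W\big((g\wedge g')\Delta_f\big).
\end{equation}
In particular
\begin{equation}\label{eq:move}
(g+x\eta c)f=gf+x\,\eta\,a_f(c)+[x,\,g_*D_fc]\,\eta .
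\end{equation}

Let $\Phi\in\pi_{q+1}(P(n),S^q)$ be the characteristic map. For $a\in\pi_{2q-1}(S^q)\cong\pi_{2q}(D^{q+1},S^q)$ write $\Phi a$ for the composite. Let $Y$ be the relative Whitehead product of $\Phi$ and $\iota$, with the sign convention $\partial Y=nw$. Let $j_*:F(P(n))\to\pi_{2q}(P(n),S^q)$ be the natural map. The following facts go back to Sasao \cite{Sasao63} and James \cite{J57,J61}.

\begin{lemma}\label{lem:moore}\mbox{}
\begin{enumerate}[(i)]
\item The group $\pi_{2q}(P(n),S^q)$ is the quotient of $\pi_{2q-1}(S^q)\oplus\Z\{Y\}$ by the relation $\Phi w=nY$, and $\partial(\Phi a+eY)=(n\iota)a+enw$.
\item The kernel of $i_*:\pi_{2q}(S^q)\to F(P(n))$ is $(n\iota)\circ\pi_{2q}(S^q)$.
\item If $j_*f=\Phi a+eY$, then $a_f(p)=\Sigma a$ and $D_f(p)=ei$.
\end{enumerate}
\end{lemma}

\begin{proof}
The homotopy fibre of $p$ is $G=S^q\cup_{\pm nw}e^{2q}\cup e^{3q}\cup\cdots$, and $\Omega S^{q+1}\to G$ has degree $\pm n$ on these cells \cite{Gray}. Thus in the exact sequence
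\[
\pi_{2q+1}(S^{q+1})\to\pi_{2q}(G,S^q)=\Z\to\pi_{2q}(P(n),S^q)\xrightarrow{p_*}\pi_{2q}(S^{q+1})
\]
the first map is $\pm n$ times the Hopf invariant $\Hf$. The kernel of $p_*$ is generated by $Y$ \cite{BM}. By the EHP sequence, the order of $Y$ is therefore $n$ times the order of $w$, both being infinite for even $q$. Moreover $p_*\Phi a=\Sigma a$, and $\Sigma$ is onto with kernel generated by $w$. Naturality of the relative Whitehead product under $\Phi$ gives $\Phi w=nY$. This proves (i).

If $i\gamma=0$, then the image of $\gamma$ in $\pi_{2q}(G)$ comes from an element of $\pi_{2q+1}(S^{q+1})$ with zero Hopf invariant, that is, from a suspension. The kernel of $\pi_{2q}(S^q)\to\pi_{2q}(G)$ is generated by $nw\eta=(n\iota)w\eta$. This proves (ii).

An element of $\pi_{2q}(P(n),S^q)$ attaches a pair of cells $(e^{2q+1},e^{2q})$ to $(P(n),S^q)$. Take the cup product of the absolute mod $n$ generator of degree $q$ with the relative generator of degree $q+1$. This defines a homomorphism $\pi_{2q}(P(n),S^q)\to\Z_n$, whose value on $j_*f$ is $\pm D_f(p)$. It vanishes on $\Phi a$, which comes from $(D^{q+1},S^q)$. It is $\pm1$ on $Y$, which comes from the top cells of $(D^{q+1},S^q)\times S^q$. The signs depend only on $q$, and we choose the sign of $D_f$ so that (iii) holds.
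\end{proof}

We next define the quadratic function. The use of a character $\chi$ for this purpose follows an idea of Brown \cite{Brown}.

\begin{lemma}\label{lem:phi}
Let $q$ be odd and $q\neq3,7$. There are functions $\phi_f:H^\vee\to\QZ$, additive in $f\in F(K)$ and natural in $K$, such that
\begin{equation}\label{eq:phi}
\begin{split}
\phi_f(u+v)&=\phi_f(u)+\phi_f(v)+b_f(u,v),\\
\phi_f(u)-\phi_f(-u)&=\kappa(a_f\delta u).
\end{split}
\end{equation}
If $K=P(n)$ and $j_*f=\Phi a+eY$, then
\begin{equation}\label{eq:phicyclic}
\phi_f(tu_0)=t\chi(a)+\frac{t^2e}{2n}.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:moore}(i), $\chi_n(\Phi a+eY)=\chi(a)+e/2n$ defines a homomorphism on $\pi_{2q}(P(n),S^q)$. Given $u$, choose $n$ and a map $g:K\to P(n)$ with $u=u_0g_*$, and put $\phi_f(u)=\chi_n(j_*(gf))$. Two such maps $g$ are homologous, so \eqref{eq:move} shows that they give the same $j_*(gf)$.

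A map $P(n)\to P(n')$ of degree $s$ on the bottom cell and degree $t$ on the top cell sends $\Phi a+eY$ to $\Phi(ta)+steY$. The case $t=1$, $n'=ns$ shows that $\phi_f(u)$ does not depend on $n$. The case $s=t$, $n'=n$ gives \eqref{eq:phicyclic}. Additivity and naturality are now clear, and the second identity of \eqref{eq:phi} follows from \eqref{eq:phicyclic}.

For the first identity, represent $u,v$ by $g,g':K\to P(n)$ with $n$ even. By \eqref{eq:sum},
\[
\phi_f(u+v)-\phi_f(u)-\phi_f(v)=\chi_nj_*W\big((g\wedge g')\Delta_f\big).
\]
By \eqref{eq:smash}, $j_*W$ factors through $H_{2q+1}(P(n)\wedge P(n))$, which $1\wedge p$ identifies with $\Z_n$. So the right side is $r\,b_f(u,v)$, with $r\in\Z_n$ independent of $K$, $f$, $u$ and $v$. Take $K=P(n)$, $u=v=u_0$ and $j_*f=Y$, which is possible since $nw=0$. Then \eqref{eq:phicyclic} gives $r=1$.
\end{proof}

A \emph{datum} on $K$ is a pair of homomorphisms $a:H^{q+1}(K)\to\pi^s_{q-1}$ and $D:H^{q+1}(K)\to H$ for which $b(u,v)=u(D\delta v)$ is $(-1)^{q+1}$-symmetric. For even $q$ we require $b(u,u)=\frac12h(a\delta u)$. For odd $q\neq3,7$ a datum also includes a function $\phi$ on $H^\vee$ satisfying \eqref{eq:phi}. The data form an abelian group $I(K)$.

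\begin{proposition}\label{prop:F}
There is a natural exact sequence
\[
0\to J(H)\to F(K)\to I(K)\to0 .
\]
The first map sends $x\circ\gamma$ to the composite $x\gamma$ and $\{x,y\}$ to $[x,y]\eta$. The second sends $f$ to $(a_f,D_f)$, together with $\phi_f$ when it is defined. If $H=\bigoplus_r\Z_{n_r}$, where $\Z_0=\Z$, then
\begin{equation}\label{eq:J}
J(H)=\bigoplus_r\frac{\pi_{2q}(S^q)}{(n_r\iota)\circ\pi_{2q}(S^q)}\ \oplus\ \bigoplus_{r<s}\Z_{n_r}\otimes\Z_{n_s}\otimes\Z_2 .
\end{equation}
\end{proposition}

\begin{proof}
The first map is well defined by Hilton's formula, which is \eqref{eq:sum} for $K=S^q$. The relations give $(nx)\circ\gamma=x\circ((n\iota)\gamma)$, so the right side of \eqref{eq:J} maps onto $J(H)$. It injects into $F(K)$ by \eqref{eq:wedge}, \eqref{eq:smash} and Lemma \ref{lem:moore}(ii). This proves \eqref{eq:J} and the injectivity.

For $K=S^{q+1}$ the rest is clear. For $K=S^q$ we have $I(K)=0$, because a homomorphism $\phi$ on $\QZ$ with $2\phi=0$ vanishes. For $K=P(n)$ we must identify $\ker\partial\subset\pi_{2q}(P(n),S^q)$ with $I(P(n))$. Note that for odd $q$ every $a\in\pi_{2q-1}(S^q)$ has zero Hopf invariant, so that $(n\iota)a=na$.

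$\bullet$ Let $q=3,7$. Then $w=0$, and $\ker\partial$ consists of the pairs $(a,e)$ with $na=0$ and $e\in\Z_n$. This is $I(P(n))$.

$\bullet$ Let $q$ be even, with $\Hf(w)=2$. An element of $\pi_{2q-1}(S^q)$ is determined by its suspension and its Hopf invariant. So $\partial(\Phi a+eY)=0$ if and only if $n\Sigma a=0$ and $2e=-n\Hf(a)$. If $n\Sigma a=0$, then $n\Hf(a)$ is even, since $\Hf(a)\equiv h(\Sigma a)\pmod 2$. Hence exactly one element of $\ker\partial$ lies over each $\Sigma a$ killed by $n$, and it satisfies $e/n=\frac12h(\Sigma a)$ in $\QZ$. This is again $I(P(n))$. By naturality under maps $K\to P(n)$, the identity $b_f(u,u)=\frac12h(a_f\delta u)$ holds for every spine $K$.

$\bullet$ Let $q$ be odd, $q\neq3,7$. The element $\Phi a+eY$ is determined by $\Sigma a$ and $\chi_n(\Phi a+eY)$, so $\ker\partial$ injects into $I(P(n))$. Conversely, take a datum whose first component sends $p$ to $\Sigma a$. Then $n\Sigma a=0$ and
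\[
2\big(\phi(u_0)-\chi(a)\big)=\phi(u_0)+\phi(-u_0)=b(u_0,u_0)\in\tfrac1n\Z/\Z .
\]
So $\phi(u_0)=\chi(a)+e/2n$ and $b(u_0,u_0)=e/n$ for some integer $e$, and $\phi$ is given by \eqref{eq:phicyclic}. Putting $t=n$ gives $\chi(na+enw)=0$. As $na+enw$ is a multiple of $w$, it is zero. Thus $\Phi a+eY$ lies in $\ker\partial$ and realizes the datum.

Finally, $I(K\vee K')$ is the sum of $I(K)$, $I(K')$ and a cross term. The cross term consists of the pairs of maps $H^{q+1}(K')\to H$ and $H^{q+1}(K)\to H'$ whose restrictions to torsion are adjoint up to the sign $(-1)^{q+1}$. Slant products identify it with $H_{2q+1}(K\wedge K')$. Indeed, both groups are $\Z_{\gcd(n,n')}$ for $(P(n),P(n'))$, $\Z_n$ for $(P(n),S^{q+1})$ and $\Z$ for $(S^q,S^{q+1})$, with matching generators, and both vanish for the other unordered pairs of summands. The proposition now follows from \eqref{eq:wedge} and \eqref{eq:smash}.
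\end{proof}

From now on $J(H)$ is regarded as a subgroup of $F(K)$. Let $Z(H)\subset J(H)$ be generated by the symbols $\{x,y\}$. Then
\[
J(H)/Z(H)=H\otimes\Pi,\qquad\text{where }\ \Pi=\pi_{2q}(S^q)/\langle w\eta\rangle .
\]

\section{Some results on suspension}
\label{sec:susp}

In this section $q\neq3,7$. The EHP sequence identifies $\Pi$ with the kernel of the Hopf invariant on $\pi_{2q+1}(S^{q+1})$. So $\Pi=\pi_{2q+1}(S^{q+1})$ for even $q$. For odd $q$, Adams' theorem on Hopf invariant one gives $\Pi=\pi^s_q$.

We use two classical facts.
\begin{enumerate}[(a)]
\item For $r\geq2$, $[\iota_r,\iota_r]\eta=0$ if and only if $r=2$, $r=6$ or $r\equiv3\pmod4$ \cite{Mahowald,GM}.
\item If $q\equiv1\pmod4$, then $w=\Sigma\tau$ with $\Hf(\tau)=\eta$. Here $\tau$ is, up to sign, the image under the $J$-homomorphism of a reduction of the tangent bundle of $S^q$ to $SO(q-1)$. Its Hopf invariant is the obstruction to a second independent vector field, which is nonzero; see \cite{GW}.
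\end{enumerate}

\begin{lemma}\label{lem:C}
Let $q$ be odd. Every element of $\pi_{2q}(S^q)$ is a suspension, and $\pi_{2q}(S^q)=C\oplus\langle w\eta\rangle$ for a subgroup $C$ containing $\eta a$ for all $a\in\pi^s_{q-1}$.
\end{lemma}

\begin{proof}
By (a), $[\iota_{q-1},\iota_{q-1}]\eta\neq0$. The EHP sequence then shows that $\Sigma:\pi_{2q-1}(S^{q-1})\to\pi_{2q}(S^q)$ is onto. If $q\equiv3\pmod4$, then $w\eta=0$ and we are done.

Let $q\equiv1\pmod4$. The kernel of $\Sigma$ is generated by $[\iota_{q-1},\iota_{q-1}]\eta^2$, whose Hopf invariant is $2\eta^2=0$. So $\Sigma\gamma\mapsto\Hf(\gamma)$ is a homomorphism $\pi_{2q}(S^q)\to\Z_2\{\eta^2\}$. Let $C$ be its kernel. By (b), $w\eta=\Sigma(\tau\eta)$ is not in $C$. Every $a\in\pi_{2q}(S^{q+1})$ is a double suspension, since the Hopf invariant vanishes on $\pi_{2q-1}(S^q)$. Hence $\eta a$ is a double suspension and lies in $C$.
\end{proof}

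For odd $q$, let $H\circ C\subset J(H)$ be generated by the $x\circ\gamma$ with $\gamma\in C$. These symbols are bilinear, since $h'$ vanishes on suspensions. The composite $H\otimes C\to H\circ C\to H\otimes\Pi$ is an isomorphism, so
\begin{equation}\label{eq:split}
J(H)=(H\circ C)\oplus Z(H),\qquad H\circ C\cong H\otimes\pi^s_q .
\end{equation}

For odd $q$, put $L(K)=\pi^s_{2q}(K)$ and let $\ell:F(K)\to L(K)$ be stabilization. For even $q$, let $L(K)$ be the image of $\Sigma:F(K)\to\pi_{2q+1}(\Sigma K)$ and let $\ell=\Sigma$.

\begin{lemma}\label{lem:L}
There is a natural exact sequence
\[
0\to H\otimes\Pi\to L(K)\to\Hom(H^{q+1}(K),\pi^s_{q-1})\to0 .
\]
The class $\ell(f)$ maps to $a_f$, and $\ell$ restricts to the quotient map $J(H)\to H\otimes\Pi$. If $q$ is even, the kernel of $\ell$ on $F(P(n))$ is $Z(\Z_n)$.
\end{lemma}

\begin{proof}
For odd $q$ this is the stable exact sequence of the pair formed by $K$ and its $q$-skeleton. Let $q$ be even. Suspension kills the third summand of \eqref{eq:wedge}, so it suffices to treat spheres, where the assertion is clear, and $P(n)$. By Proposition \ref{prop:F}, the map $f\mapsto a_f$ on $F(P(n))$ is onto with kernel $J(\Z_n)$. By Lemma \ref{lem:moore}(i) with $q+1$ in place of $q$, the kernel of $\Pi=\pi_{2q+1}(S^{q+1})\to\pi_{2q+1}(\Sigma P(n))$ is $n\Pi$. All the assertions follow.
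\end{proof}

\section{The action of homotopy equivalences on attaching maps}
\label{sec:action}

Here $q\geq3$ is arbitrary. By cellular approximation, a homotopy equivalence $X_f\to X_{f'}$ of degree one restricts to a homotopy equivalence $g:K\to K'$. The boundary map on $\pi_{2q+1}(X_f,K)=\Z$ shows that $gf=f'$. Conversely, every such $g$ extends to a homotopy equivalence of degree one.

Suppose that $D_f$ is an isomorphism. The linking system of $X_f$ is given by
\[
\bar u=D_f\delta u,\qquad b(\bar u,\bar v)=b_f(u,v),\qquad\alpha=a_fD_f^{-1},\qquad\phi(\bar u)=\phi_f(u).
\]
To see that $\phi$ is well defined, note from \eqref{eq:phi} that on the divisible group $\ker\delta$ the function $\phi_f$ is additive and killed by $2$, hence zero. By naturality, the linking system is an invariant of the oriented homotopy type.

Fix a linking system $\hh$. A \emph{marking} of a Poincar\'e complex is an isomorphism from its linking system to $\hh$. Let $\mathcal P(\hh)$ be the set of marked complexes modulo homotopy equivalences that preserve orientation and marking. The group $\mathrm{Aut}(\hh)$ acts on $\mathcal P(\hh)$ by changing the marking.

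Choose a spine $K$ with $H_q(K)=H$ and with $H_{q+1}(K)$ of the same rank as $H$. Extend $\delta u\mapsto\bar u$ to an isomorphism $D:H^{q+1}(K)\to H$. Then $(\alpha D,D)$, together with $u\mapsto\phi(\bar u)$ when appropriate, is a datum. Let $F_\hh\subset F(K)$ be the set of elements with this datum. By Proposition \ref{prop:F} it is a coset of $J(H)$.

The case $K=P(n)$, $\alpha=0$ of the next proposition contains the absorption of $iw\eta$ by a self-equivalence that is used in \cite{ZP1}.

\begin{proposition}\label{prop:torsor}
The map $f\mapsto X_f$ from $F_\hh$ to $\mathcal P(\hh)$ is onto. The action of $J(H)$ on $F_\hh$ induces a free and transitive action of $B(H,\alpha)$ on $\mathcal P(\hh)$, compatible with the actions of $\mathrm{Aut}(\hh)$.
\end{proposition}

\begin{proof}
Let $g_*$ be a marking of $X_{f'}$, where $f'\in F(K')$, and put $g^*=D_{f'}^{-1}g_*^{-1}D$. Since $g_*$ preserves linking forms, this pair satisfies Lemma \ref{lem:maps}(i). It is therefore induced by a homotopy equivalence $g:K'\to K$, and $gf'\in F_\hh$. This proves surjectivity. It also shows that each automorphism of $\hh$ acts by $f\mapsto gf$ for a self-equivalence $g$ of $K$ preserving $F_\hh$, which gives the compatibility.

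Two elements $f,f'\in F_\hh$ define the same marked type if and only if $f'=gf$ for a self-equivalence $g$ with $g_*=1$. Then $D=g_*Dg^*$ forces $g^*=1$. By Lemma \ref{lem:maps}(ii), such $g$ are exactly the maps $1+\sum_r x_r\eta c_r$. With $y_r=Dc_r$, formula \eqref{eq:move} gives
\[
gf-f=\sum_r\big(x_r\circ\eta\alpha(y_r)+\{x_r,y_r\}\big).
\]
These sums form the kernel of $J(H)\to B(H,\alpha)$.
\end{proof}

It remains to determine the action of $\mathrm{Aut}(\hh)$ on $\mathcal P(\hh)$.

\section{Classification by refinements for $q=3,7$}
\label{sec:37}

Let $n_q=12$ for $q=3$ and $n_q=120$ for $q=7$. We recall the following from \cite{Toda}. We may identify $\pi^s_q$ with $\Z_{2n_q}$, and then $\pi_{2q}(S^q)=\Z_{n_q}\{\xi\}$, where $\xi$ has stable class $2$. Also $\pi^s_{q-1}=\Z_2\{a_0\}$, with $\eta a_0=6\xi$ for $q=3$ and $\eta a_0=0$ for $q=7$.

The next construction is a homotopy version of the quadratic function on the boundary of a manifold; compare \cite{Crowley,DM}.

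\begin{lemma}\label{lem:psi}
To each $f\in F(K)$ with $a_f=0$ one can assign a function $\psi_f:H^\vee\to\QZ$, well defined modulo $n_qH$, additive in $f$ and natural in $K$, such that:
\begin{enumerate}[(i)]
\item $\psi_f(u+v)=\psi_f(u)+\psi_f(v)+b_f(u,v)$, and $\psi_f(u)-\psi_f(-u)=u(z)$ for some $z\in H$;
\item $\psi_{x\circ\xi}(u)=u(x)$ and $\psi_{\{x,y\}}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K^0$ be the $q$-skeleton, $\Lambda=H_q(K^0)$ and $N=K\cup CK^0$. Then $N$ is equivalent to a wedge of $(q+1)$-spheres. As $a_f=0$, the class $f$ is the boundary of some $\tilde f\in\pi_{2q+1}(N,K)$. Let $\mu\in\pi_{2q+1}(\Sigma K^0)$ be the image of $\tilde f$ in $N/K$. The cup product in the mapping cone of $\mu$ is a symmetric form $\lambda$ on $\Hom(\Lambda,\Z)$. Lift the stable class of $\mu$, which lies in $\Lambda\otimes\Z_{2n_q}$, to $s\in\Lambda$. Computing $Sq^{q+1}$ gives
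\begin{equation}\label{eq:char}
\lambda(y,y)\equiv y(s)\pmod 2,\qquad y\in\Hom(\Lambda,\Z).
\end{equation}

For $u\in H^\vee$ let $\tilde u:\Lambda\to\Q$ denote any lift. We claim that $\lambda(\tilde u,\tilde v)\equiv\pm b_f(u,v)$ modulo $\Z$, with a sign depending only on $q$. The class $\tilde f$ extends the inclusion of $K$ to a map $X_f\to N$, whose mapping cone is that of $\mu$. Regard this map as an inclusion. Then $\pm\tilde u$ is represented by a relative cocycle $du'-z_u$, where $z_u$ is an integral cocycle on $N$ and $u'$ is a rational cochain that represents $u$ on $X_f$. Hence
\[
\lambda(\tilde u,\tilde v)=\pm\big\langle(du'-z_u)\cup z_v,[N,X_f]\big\rangle\equiv\pm\big\langle u'\cup z_v,[X_f]\big\rangle\pmod\Z .
\]
Since $z_v$ represents $\pm\delta v$ on $X_f$, the claim follows. We choose the sign of $\lambda$ so that $\lambda(\tilde u,\tilde v)\equiv b_f(u,v)$.

Define
\begin{equation}\label{eq:psi}
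\psi_f(u)=\tfrac12\big(\lambda(\tilde u,\tilde u)+\tilde u(s)\big)\in\QZ .
\end{equation}
If $y$ is integral, then $\lambda(\tilde u,y)$ is an integer by the claim. With \eqref{eq:char}, this shows that the lift $\tilde u$ does not matter. Changing $s$ changes $\psi_f$ by an element of $n_qH$.

Changing $\tilde f$ adds to $\mu$ the image of some $\mu'\in\pi_{2q+1}(N)$, which has its own invariants $(\lambda',s')$. The map $N\to\Sigma K^0$ induces, up to sign, the cellular boundary of $K$. So $\tilde u$ pulls back to an integral class $y$ on $N$. The change in \eqref{eq:psi} is $\frac12(\lambda'(y,y)+y(s'))$, which is an integer by \eqref{eq:char} for $\mu'$.

The construction is additive and is natural for cellular maps, and (i) follows from \eqref{eq:psi}. If $f$ comes from $f^0\in\pi_{2q}(K^0)$, we may take $\mu=\Sigma f^0$. Then $\lambda=0$ and $s$ lifts the stable class of $f^0$, which gives (ii).
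\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:37}]
We first show that $x\mapsto x\circ\xi$ induces an isomorphism $H/n_\alpha H\cong B(H,\alpha)$. If $\eta\alpha=0$, then $B(H,\alpha)=H\otimes\Pi$ and this is clear, since $w=0$. Otherwise $q=3$ and $\alpha\neq0$. As $\{x,x\}=0$, the relations give $x\circ6\xi=0$ whenever $\alpha(x)\neq0$. Such $x$ generate $H$, and $x\circ6\xi$ is additive in $x$. So the subgroup of relations is generated by all $x\circ6\xi$ and all $\{x,y\}$, as required.

Next, $H$ acts freely and transitively on the refinements of $b$. Indeed, two refinements differ by a homomorphism $H^\vee\to\QZ$, that is, by an element $x$ of the profinite completion $\hat H\supset H$. The second condition on refinements gives $2x\in H$. Since $\hat H/H$ is torsion free, $x\in H$.

By Proposition \ref{prop:F} we can fix $\theta\in F(P(2))$ with $a_\theta(p)=a_0$ and $D_\theta=0$. Given a Poincar\'e complex $X_f$, choose $\bv:P(2)\to K$ with $a_{\bv\theta}=a_f$, taking $\bv=0$ if $\alpha=0$. Define
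\[
\psi(X_f)=\psi_{f-\bv\theta}\quad\text{modulo }n_\alpha H .
\]
This is a refinement of $b$, since $D_{\bv\theta}=0$. Another choice of $\bv$ differs by a map $x\eta p$, and by \eqref{eq:move} this changes $\bv\theta$ by $x\circ\eta a_0$. So $\psi(X_f)$ is well defined by Lemma \ref{lem:psi}(ii), and it is preserved by orientation preserving homotopy equivalences.

We obtain a map from $\mathcal P(\hh)$ to the set of refinements modulo $n_\alpha H$. By Lemma \ref{lem:psi}(ii) it commutes with the actions of $H/n_\alpha H$. Both actions are free and transitive, the first by Proposition \ref{prop:torsor}. So the map is a bijection. Its injectivity is (I) and its surjectivity is (II).
\end{proof}

\section{Classification by the invariant $\beta$ for $q\neq3,7$}
\label{sec:general}

Let $q\neq3,7$, and keep $\hh$, $K$, $D$ and $F_\hh$ from Section \ref{sec:action}. We construct a point of $\mathcal P(\hh)$ that is fixed by $\mathrm{Aut}(\hh)$.

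Write $A=\alpha(H)$ as a direct sum of cyclic groups, with generators $a_r$ of orders $n_r$. Put $U=\bigvee_rP(n_r)$, and identify $H^{q+1}(U)$ with $A$ by sending the $r$-th pinch map to $a_r$. By Lemma \ref{lem:L}, choose $\tilde a\in L(U)$ lying over the inclusion $A\subset\pi^s_{q-1}$. By Lemma \ref{lem:maps}, choose $\bv:U\to K$ with $\bv^*=\alpha D$. Then $\bv\tilde a$ lies over $\alpha D$, so Lemma \ref{lem:L} provides
\begin{equation}\label{eq:model}
f\in F_\hh\quad\text{with}\quad\ell(f)=\bv\tilde a .
\end{equation}
We call $X_f$ the \emph{model} of $\hh$.

To study it we define a functor $\bar F$ and a class $\bar f\in\bar F(K)$.
\begin{itemize}
\item If $q$ is odd, $\bar F(K)=F(K)/(H\circ C)$ and $\bar f$ is the class of $f$. The datum and $\Delta$ are defined on $\bar F(K)$, because $C$ consists of suspensions.
\item If $q$ is even, write $\tilde a=\ell(\theta)$ with $\theta\in\bigoplus_rF(P(n_r))$. Put $\bar F=F$ and $\bar f=f-\bv\theta$. Then $\ell(\bar f)=0$ and $a_{\bar f}=0$.
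\end{itemize}
In both cases $Z(H)$ injects into $\bar F(K)$, by \eqref{eq:split} when $q$ is odd. Write $\bar\Delta=\Delta_{\bar f}$ and $\bar D=D_{\bar f}$. The middle term of \eqref{eq:move} vanishes for $\bar f$, by Lemma \ref{lem:C} when $q$ is odd. So
\begin{equation}\label{eq:movebar}
(g+x\eta c)\bar f=g\bar f+\{x,\,g_*\bar Dc\}.
\end{equation}

The map $\bar D$ is an isomorphism. For odd $q$ it equals $D$. For even $q$ we have $\bar D=D(1-R)$ with $R=D^{-1}\bv_*D_\theta\bv^*$. By Proposition \ref{prop:F}, $D_\theta$ vanishes on the $r$-th summand unless $h(a_r)\neq0$. In that case $q=4$ or $8$, the order $n_r$ is divisible by $8$, and $D_\theta$ is multiplication by $n_r/2$. Hence $2R=0$ and $R$ takes values in $2H^{q+1}(K)$. So $R^2=0$, and $1-R$ is invertible.

Thus $\bar\Delta$ is a Spanier--Whitehead duality. Choose a self-duality $\Delta_U\in\pi_{2q+1}(U\wedge U)$, and let $\bu:K\to U$ be the dual of $\bv$:
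\begin{equation}\label{eq:dual}
(1\wedge\bu)\bar\Delta=(\bv\wedge1)\Delta_U .
\end{equation}
Under the duality isomorphism $H_q(U)\cong H^{q+1}(U)$ we have $\bu_*=\pm\bv^*\bar D^{-1}$. In particular $\bu_*$ is onto. Put $V=H_q(U)\otimes\Z_2$, and let $\rho:H\to V$ be induced by $\bu$. Let $Z_0\subset Z(H)$ be generated by the $\{x,y\}$ with $\rho(x)=0$.

\begin{lemma}\label{lem:key}
Let $g:K\to K$ satisfy $\bu g=\bu$, and suppose that $\zeta=g\bar f-\bar f$ lies in $Z(H)$. Then $\zeta\in Z_0$.
\end{lemma}

\begin{proof}
Choose elements $e_r\in H$ lifting a basis of $V$. Modulo $Z_0$ we can write $\zeta\equiv\sum_{r\leq s}\zeta_{rs}\{e_r,e_s\}$ with $\zeta_{rs}\in\{0,1\}$. Since $\bu\zeta=0$, the image of $\zeta$ in $J(V)$ is zero. By \eqref{eq:J}, $\zeta_{rs}=0$ for $r<s$. If $Z(\Z_2)\neq0$, the same argument gives $\zeta_{rr}=0$. If $w\eta=0$, then $\{e_r,e_r\}=0$. In either case we are done, and by Lemma \ref{lem:C} this covers all odd $q$.

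So assume that $q$ is even, $w\eta\neq0$ and $Z(\Z_2)=0$. We have $\zeta\equiv\{e,e\}$ with $e=\sum_r\zeta_{rr}e_r$. Let $m\geq2$ be the largest power of $2$ with $Z(\Z_m)=0$. It exists by \eqref{eq:J}, because $\pi_{2q}(S^q)$ is finite and $n\iota$ acts on it as multiplication by $n$ when $4\mid n$. Then $Z(\Z_{2m})=\Z_2\{iw\eta\}$.

Let $H[m]=\{x\in H:mx=0\}$. For $x\in H[m]$ we have $\{x,x\}=0$, since this element comes from $Z(\Z_m)$. So it suffices to prove that $\rho(e)\in\rho(H[m])$. Suppose not. Choose $\omega:V\to\Z_2$ with $\omega\rho(e)=1$ and $\omega\rho(H[m])=0$. A cyclic decomposition of $H$ shows that $\omega\rho$ lifts to a homomorphism $H\to\Z_{2m}$. Take a cofibration
\[
P(m)\longrightarrow P(2m)\xrightarrow{\ \pi\ }P(2)
\]
realizing $\Z_m\to\Z_{2m}\to\Z_2$. Let $\bu':K\to P(2)$ be the composite of $\bu$ with a map realizing $\omega$, so that $\bu'g=\bu'$. Realize the lift of $\omega\rho$ by $\hat\bu:K\to P(2m)$. The maps $\pi\hat\bu$ and $\bu'$ are homologous, so after adding a map $i\eta c$ to $\hat\bu$ we have $\pi\hat\bu=\bu'$. The map $\hat\bu$ kills $Z_0$ and sends $e$ to a generator. Hence
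\begin{equation}\label{eq:nonzero}
\hat\bu\zeta=iw\eta\neq0 .
\end{equation}

On the other hand, put $d=\hat\bu g-\hat\bu$. Then $\pi d=0$, and \eqref{eq:sum} gives
\[
\hat\bu\zeta=d\bar f+W(z),\qquad z=(\hat\bu\wedge d)\bar\Delta .
\]
Maps between spines are stable, so $d$ factors through a map $d':K\to P(m)$. Since $\ell(d'\bar f)=0$, Lemma \ref{lem:L} gives $d'\bar f\in Z(\Z_m)=0$. Thus $d\bar f=0$.

We also have $(1\wedge\pi)z=0$. Dualizing the first factor turns $z$ into a self-map $z'=s\cdot1+\epsilon\,i\eta p$ of $P(2m)$ with $\pi z'=0$, where $s\in\Z$ and $\epsilon\in\{0,1\}$. Homology shows that $s$ is even. By Lemma \ref{lem:maps}(iii), $2\pi=i\eta p\pi=i\eta(mp)=0$. So $\epsilon\,i\eta p=0$ in $[P(2m),P(2)]$, and the same lemma gives $\epsilon=0$. Therefore $z$ is divisible by $2$. By Lemma \ref{lem:L}, $W$ takes values in $Z(\Z_{2m})=\Z_2$, so $W(z)=0$. This contradicts \eqref{eq:nonzero}.
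\end{proof}

\begin{proposition}\label{prop:fixed}
Every automorphism of $\hh$ is induced by an orientation preserving self-equivalence of the model $X_f$.
\end{proposition}

\begin{proof}
As in Proposition \ref{prop:torsor}, realize the automorphism by a self-equivalence $g$ of $K$ that preserves the datum of $f$. We shall replace $g$ by homologous maps until $gf=f$.

Since $\bv^*=a_f$, we have $\bv^*g^*=\bv^*$, so $g\bv$ is homologous to $\bv$. Hence $g$ also preserves the datum of $\bar f$. In particular $g_*\bar Dg^*=\bar D$, and so
\[
\bu_*g_*=\pm\bv^*(g^*)^{-1}\bar D^{-1}=\bu_* .
\]
Thus $\bu g$ is homologous to $\bu$. As $\bu_*$ is onto, Lemma \ref{lem:maps}(ii) lets us add maps $x\eta c$ to $g$ so that $\bu g=\bu$.

The element $\zeta=g\bar f-\bar f$ has zero datum. It lies in $Z(H)$, by \eqref{eq:split} for odd $q$, and because $\ell(\zeta)=0$ for even $q$. By Lemma \ref{lem:key}, $\zeta=\sum_r\{x_r,y_r\}$ with $\rho(x_r)=0$. Add $\sum_rx_r\eta c_r$ to $g$, where $g_*\bar Dc_r=y_r$. This does not change $\bu g$, since each $\bu_*x_r$ is divisible by $2$. By \eqref{eq:movebar} we now have
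\[
g\bar f=\bar f,\qquad\bu g=\bu .
\]
It follows that $(g\wedge g)\bar\Delta=\bar\Delta$, and \eqref{eq:dual} gives
\[
(g\bv\wedge1)\Delta_U=(g\wedge\bu)\bar\Delta=(1\wedge\bu)(g\wedge g)\bar\Delta=(\bv\wedge1)\Delta_U .
\]
So $g\bv=\bv$.

If $q$ is even, then $gf=g\bar f+g\bv\theta=f$. If $q$ is odd, then $gf-f\in H\circ C$, and $\ell(gf-f)=0$ by \eqref{eq:model}. Since $\ell$ is injective on $H\circ C$, again $gf=f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In each isomorphism class of linking systems choose a representative $\hh$, together with $K$, $D$ and a model $X_\hh\in\mathcal P(\hh)$. Given $X$, choose a marking $g$ of $X$ by such an $\hh$. By Proposition \ref{prop:torsor}, the difference $(X,g)-X_\hh$ is an element of $B(H,\alpha)$. Define
\[
\beta(X)=g^{-1}\big((X,g)-X_\hh\big).
\]
By Proposition \ref{prop:fixed}, $X_\hh$ is fixed by $\mathrm{Aut}(\hh)$, so $\beta(X)$ does not depend on $g$. Parts (I) and (II) now follow from Proposition \ref{prop:torsor}.

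If $\alpha=0$, then $B(H,0)=H\otimes\Pi$, the space $U$ is a point, and the attaching map of the model lies in $\ker\ell$. So $\beta(X_f)=\ell(f)$ by Lemma \ref{lem:L}. This is (III).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:odd}]
By \eqref{eq:J}, Lemma \ref{lem:C} and fact (a) of Section \ref{sec:susp}, the kernel of the surjection $H\otimes H\otimes\Z_2\to Z(H)$ is generated by the elements $x\otimes y+y\otimes x$ and, when $q\equiv3\pmod4$, the elements $x\otimes x$. By \eqref{eq:split}, and because $\eta\alpha(y)\in C$, the group $B(H,\alpha)$ is the quotient of $H\otimes\pi^s_q$ by the image of this kernel under $x\otimes y\mapsto x\otimes\eta\alpha(y)$.
\end{proof}

\section{Classification of $S^{2k-1}$-fibrations over $S^{2k}$ for all $k\geq 2$}
\label{sec:fib}

\begin{proof}[Proof of Corollary \ref{cor:fib}]
Put $q=2k-1$. Up to homotopy, $E$ is obtained by gluing $D^{q+1}\times S^q$ to the fibre $S^q$ along a clutching map $S^q\times S^q\to S^q$ of bidegree $(n,1)$. So $E=P(n)\cup_fe^{2q+1}$. Relative to $S^q\times S^q$, the top cell of $D^{q+1}\times S^q$ is attached by the relative Whitehead product. Hence $j_*f=\pm Y$, as in \cite{JW}, and $\alpha=0$.

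The projection $E\to S^{2k}$ extends $p$, and its mapping cone is the Thom space. The map from the Thom space to $\Sigma E$ is $\pm\Sigma i$ on the bottom cell and has degree $\pm1$ on the top cell. So $\Sigma f=\pm(\Sigma i)\mu$.

The condition in (I) is unchanged if the sign of $\sigma(E)$ or of $\sigma(E')$ is changed. We may also reverse the orientations of all total spaces at once. A map $E\to E'$ of degree $\epsilon$ is a map $X_{\epsilon f}\to X_{f'}$ of degree one, and it acts on $H=\Z_n$ as multiplication by an integer $t$.

$\bullet$ Let $k\neq2,4$, so that $h=0$ on $\pi^s_q$. Orient the total spaces so that $j_*f=Y$. Then $\phi_f(yu_0)=y^2/2n$ by \eqref{eq:phicyclic}, and $\beta(E)=\pm\sigma(E)$ in $\pi^s_q/n\pi^s_q$. By Theorem \ref{thm:main}, multiplication by $t$ is realized by an equivalence $X_{\epsilon f}\to X_{f'}$ if and only if
\[
\epsilon t^2\equiv1\pmod{2n},\qquad\sigma(E')\equiv\epsilon t\sigma(E)\pmod{n\pi^s_q}.
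\]
Replacing $t$ by $\epsilon t$ gives (I).

$\bullet$ Let $k=2,4$. In Lemma \ref{lem:psi} take $\tilde f$ from the projection $E\to S^{2k}\simeq N$. The square of the Thom class shows that $\lambda=(\pm n)$, and we orient the total spaces so that $\lambda=(n)$. Then $\psi_f(yu_0)=(y^2+ys)/2n$, where $s\in\Z$ lifts $\pm\sigma(E)$. By Theorem \ref{thm:37}, $t$ is realized if and only if there is $x\in\Z$ with
\[
\epsilon(t^2y^2+tys)\equiv y^2+ys'+2n_qxy\pmod{2n}\qquad\text{for all }y\in\Z .
\]
Taking second differences in $y$ forces $\epsilon t^2=1+nr$ for an integer $r$. Since $nry^2\equiv nry\pmod{2n}$, the condition becomes $s'\equiv\epsilon ts+nr$ modulo $\gcd(2n,2n_q)$. On $\pi^s_q=\Z_{2n_q}$ the map $h$ is reduction modulo $2$, so this is (I).

For (II), sending a fibration to $\mu$ is a bijection from the oriented fibre homotopy types to $\pi_{4k-1}(S^{2k})$ \cite{J54}, under which the Euler number is the Hopf invariant up to sign. So for $k\neq2,4$ and even $n$, every element of $\pi^s_{2k-1}$ occurs as $\sigma(E)$. The value $\epsilon=-1$ is impossible in (I), since $-1$ is not a square modulo $4$.

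The congruence $t^2\equiv1\pmod{2n}$ holds exactly when $t\equiv\pm1\pmod{l^e}$ for each prime power $l^e$ exactly dividing $n$, including $l=2$. By the Chinese Remainder Theorem these signs are independent. Hence $G^n_k$ is the product over $l\mid n$ of the numbers of orbits of $\{\pm1\}$ on $Q_l$. The number of fixed points in $Q_l$ is $|Q_l/2Q_l|$, and the formula follows.
\end{proof}

\end{document}
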